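\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\pv}{\,\mathrm{p.v.}\!}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Optimal estimates from a single blow-up]{Stable nonlocal minimal surfaces:\\ optimal estimates from a single blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Dipierro, Serra and Valdinoci proved that stable $s$-minimal surfaces in $\R^3$ satisfy a $C^{2,\alpha}$ estimate which is uniform as $s\uparrow1$, and that their sheets are at least $c\sqrt{1-s}$ apart. We give a short proof of this theorem, based on two observations:
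\begin{itemize}
\item the curvature and the inverse distance between sheets can be bounded by the same blow-up;
\item in the stability inequality for one sheet, all the other sheets together act as a nonnegative potential, however many they are.
\end{itemize}
No area bound, integral separation estimate or nonlocal regularity theory is used. The method also gives a short proof of their second theorem, the flatness of stable $s$-minimal cones in $\R^4$ for $s$ close to $1$.
\end{abstract}

\maketitle

\section{Introduction}

The $s$-minimal surfaces of Caffarelli, Roquejoffre and Savin \cite{CRS} approximate classical minimal surfaces as $s\uparrow1$. To use this approximation one has to answer the following question:
\begin{quote}
Which estimates for stable $s$-minimal surfaces survive in the limit, when the number of sheets may become infinite?
\end{quote}

\subsubsection*{The approach via integral estimates}
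In $\R^3$ the answer was found by Chan, Dipierro, Serra and Valdinoci \cite{CDSV}. Assuming a curvature bound, they first obtain a rough separation of the sheets from perimeter estimates. They then prove an $L^2$ bound for the reciprocal of the gap, by testing stability on many sheets at once. This is the longest step, and a nonlocal Harnack inequality turns it into a pointwise bound. Higher regularity \cite{BFV}, interpolation and nonlocal Schauder theory give the $C^{2,\alpha}$ estimate. Finally, a blow-up removes the curvature assumption, with a separate case that rests on the classification of cones in \cite{CCS}.

\subsubsection*{Later developments}
Florit-Simon \cite{Flo} treated almost stable surfaces in $3$-manifolds. He reached every $\alpha\in(0,1)$, and used the classical minimal graph equation in place of the nonlocal one in the separation step. Dipierro, Serra, Tsiamis and Valdinoci \cite{DSTV} improved the $L^2$ bound to an $L^6$ bound, and so extended the scheme of \cite{CDSV} up to dimension seven.

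\subsubsection*{An approach via a single blow-up}
These works derive separation from a curvature bound. Here we blow up the curvature and the inverse gap together. The rescaled surfaces are then \emph{already} optimally separated, which makes their regularity elementary. It only remains to check that a nearby sheet destabilizes a plane.

\subsection{Nonlocal minimal hypersurfaces}
Let $K(z):=|z|^{-n-s}$. For $E\subset\R^n$ and a bounded open set $\Omega$, the fractional perimeter is, up to a factor that plays no role,
\[
P_s(E,\Omega):=\frac12\iint_{\R^{2n}\setminus(\Omega^c\times\Omega^c)}\big(\chi_E(x)-\chi_E(y)\big)^2K(x-y)\,dx\,dy .
\]
We call $E$ \emph{stable $s$-minimal} in $\Omega$ if this quantity is finite, and has zero first derivative and nonnegative second derivative at $E$ along the flow of every $X\in C_c^\infty(\Omega;\R^n)$. In $\R^n\setminus\{0\}$ we require this on relatively compact open subsets. As usual, $\partial E$ is of class $C^2$ in $\Omega$ if, near each point of $\partial E\cap\Omega$, the set $E$ is a rotated subgraph of a $C^2$ function. We denote by $\nu$ the outer unit normal. We write $y=(y',y_n)$, and $B'_r$ for balls in $\R^{n-1}$.

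\subsection{Main results}
The first result is the main theorem of \cite{CDSV}.

\begin{theorem}\label{thm1}
Let $n\in\{2,3\}$ and $\alpha\in(0,1)$. There are $s_*,r_\circ\in(0,1)$ and $C>0$, depending only on $n$ and $\alpha$, with the following property.

Let $s\in[s_*,1)$, and let $E\subset\R^n$ be stable $s$-minimal with $C^2$ boundary in $B_2$. Given $x\in\partial E\cap\overline{B_1}$, take Euclidean coordinates $Y$ centered at $x$ with last axis along $\nu(x)$. Then the connected component $\Gamma_x$ of $\partial E\cap\{|Y'|\le r_\circ\}$ through $x$ is a graph $\{Y_n=g(Y'),\ |Y'|\le r_\circ\}$, and
\begin{gather}
\|g\|_{C^{2,\alpha}(B'_{r_\circ})}\le C,\label{main1}\\
\partial E\cap\big\{|Y'|\le r_\circ,\ |Y_n-g(Y')|\le C^{-1}\sqrt{1-s}\,\big\}=\Gamma_x.\label{main2}
\end{gather}
\end{theorem}

The same tools give the other principal result of \cite{CDSV}.

\begin{theorem}\label{thm2}
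There is $s_*\in(0,1)$ with the following property. If $s\in(s_*,1)$ and $E\subset\R^4$ is a cone, stable $s$-minimal in $\R^4\setminus\{0\}$, with $\partial E\cap\bS^3$ smooth and nonempty, then $\partial E$ is a hyperplane.
\end{theorem}

\begin{remark}
The only nonlocal result quoted in the proofs is the formula for the first and second variations of $P_s$ at a bounded $C^2$ set \cite{FFMMM}. The classical results used for Theorem~\ref{thm1} are listed in Section~\ref{sec:prelim}. We do not address the higher dimensions covered by \cite{DSTV}.
\end{remark}

\section{Overview of the proofs and organization of the paper}

Theorem~\ref{thm1} is proved in Section~\ref{sec:est}, and Theorem~\ref{thm2} in Section~\ref{sec:cones}. The appendix localizes the variation formulas.

\subsection{Main ideas in Section~\ref{sec:est}}
Let $\e:=\sqrt{1-s}$, let $A$ be the second fundamental form, and let $d$ be the normal distance to the next sheet. We want to bound $M:=|A|+\e/d$. In the first three steps $M$ is assumed to be small.

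\smallskip\noindent{\bf Step 1: Regularity.}
The force exerted on a sheet by everything at distance at least $\e$ has size $O(\e)$ and gradient $O(1)$. This gives the $C^{2,\alpha}$ estimate, and mean curvature $O(\e)$.

\smallskip\noindent{\bf Step 2: The other sheets as a potential.}
If $F$ is the subgraph of one sheet, then $\chi_E-\chi_F$ is nonnegative above the sheet and nonpositive below it. This sign alone gives
\[
\int(|A|^2+V)\eta^2\le\int|\nabla\eta|^2+O(\e)\qquad\text{with } V\ge0 .
\]

\smallskip\noindent{\bf Step 3: Positivity.}
If $d\le C\e$ at a point, then $V\ge c>0$ on a unit disc around it.

\smallskip\noindent{\bf Step 4: Blow-up.}
If $M$ were unbounded, a blow-up would converge to a complete stable minimal surface, that is, to a plane. So the curvature is not responsible for the blow-up. Neither is the gap, since the plane carries no inequality $c\int_{B_1'}\eta^2\le\int|\nabla\eta|^2$.

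\subsection{Main ideas in Section~\ref{sec:cones}}
The inequality of Step 2 applies to each component of a cone separately. With Gauss--Bonnet, it shows that each component of the trace is close to an equator. A comparison of the top and bottom sheets then leaves room for only one. Minimal laminations, a bound on the number of sheets, and the D\'avila--del Pino--Wei system \cite{DdPW} are not needed.

\subsection{Sources of the ideas}
The closest precedent for Step 2 is \cite[Section 2]{DSTV}. There stability is tested on two adjacent sheets, and the remaining ones are estimated through the sign of the vertical derivative of $K$, as the starting point of an integral iteration. Stability inequalities with an interaction potential are also central in the Allen--Cahn theory \cite{CM,WW}.

The point selection is the standard one \cite{Whi}, applied in \cite{CDSV} to $|A|$ alone. A Harnack inequality for the gap and a logarithm special to two dimensions appear in \cite{CDSV}. Differentiating the equation and passing to the classical mean curvature appear in \cite{Flo}. Lemma~\ref{lem:lin} is a simple case of the Cordes--Nirenberg estimate of Caffarelli and Silvestre \cite{CS}, which we prove by Simon's scaling method \cite{Sim}.

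For cones, the use of Gauss--Bonnet goes back to Almgren \cite{Alm}. The Hardy test function and the division by the gap come from \cite{CDSV}, where the latter is attributed to Farina. The last step, the flatness of Lipschitz graphical cones, is known \cite{FV}.

\section{Uniform regularity and separation estimates}\label{sec:est}

\subsection{Notation and preliminaries}\label{sec:prelim}
We fix $\alpha\in(0,1)$ and set
\[
\sigma:=1-s,\qquad \e:=\sqrt\sigma,\qquad \omega:=|B_1'| .
\]
Constants depend only on $n$ and $\alpha$ unless stated otherwise, and $\sigma$ is always small. Note that $\sigma\e^{-1-s}=\e^\sigma$ lies in $[\frac12,1]$ and tends to $1$ as $\sigma\downarrow0$. Polar coordinates give
\begin{gather}
\sigma\int_{B'_\rho}\frac{z_iz_j}{|z|^{n+s}}\,dz=\omega\rho^\sigma\delta_{ij},\label{moment}\\
\sigma\int_{\R^n\setminus B_\e}K\le C\e,\qquad \sigma\int_{\R^n\setminus B_\e}|\nabla K|\le C.\label{tails}
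\end{gather}

We use three classical facts.
\begin{itemize}
\item[(H)] \emph{Harnack inequality} \cite[Theorems 8.17 and 8.18]{GT}. If $h\ge0$ solves $\dv(\mathsf a\nabla h)=f$ in $B_3'$, with $\mathsf a$ bounded and uniformly elliptic, then $\sup_{B'_1}h\le C(h(0)+\|f\|_{L^\infty})$.

\item[(C)] \emph{Arzel\`a--Ascoli theorem for immersions} (see \cite{Lan,Whi} for this standard construction). Let $\Gamma_k\ni0$ be oriented hypersurfaces. Suppose that, within intrinsic distance $R_k\to\infty$ of $0$, they are locally graphs of a fixed radius with bounded $C^{2,\alpha}$ norm, and their mean curvatures tend uniformly to zero. Then a subsequence converges to a complete, connected, oriented minimal immersion $\iota:\Sigma\to\R^n$. This means that there are embeddings $\iota_k$ into $\Gamma_k$, defined on an exhaustion of $\Sigma$ and sending a base point to $0$, with $\iota_k\to\iota$ in $C^2_{\rm loc}$. The same holds in $\bS^3$. If the $\Gamma_k$ are closed, connected and of bounded area, then the $\iota_k$ are eventually diffeomorphisms.

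\item[(B)] \emph{Stable Bernstein theorem} \cite{dCP,FCS}. A complete, connected, oriented, stable minimal surface immersed in $\R^3$ is a plane.
\end{itemize}

Let $E$ have $C^2$ boundary $\Gamma:=\partial E\cap\Omega$ in a bounded open set $\Omega$. We write $H:=\dv_\Gamma\nu$ and $\Omega_r:=\{x:\dist(x,\Omega^c)>r\}$. For $x\in\Gamma$, let $D(x)$ be the intrinsic unit ball of $\Gamma$ centered at $x$, and let
\[
d(x):=\inf\{|t|:\ t\neq0,\ x+t\nu(x)\in\partial E\}\in(0,\infty],\qquad M(x):=|A(x)|+\frac{\e}{d(x)} .
\]
By the tubular neighborhood theorem, $M$ is locally bounded on $\Gamma$. Dilating $E$ by $\lambda$ divides $M$ by $\lambda$.

\begin{definition}
We say that $E$ is \emph{normalized} in $\Omega$ if it is stable $s$-minimal with $C^2$ boundary in $\Omega$, and $M\le\delta$ on $\Gamma$. Here $\delta\in(0,\frac12)$ is a small constant depending only on $n$ and $\alpha$.
\end{definition}

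Let $E$ be normalized and $p\in\Gamma\cap\Omega_{10}$. Choose coordinates with $p=0$ and $\nu(p)=e_n$. Since $|A|\le\delta$, the surface $\Gamma$ contains a graph over $B_7'$ through $p$. Multiplying the graph function by a fixed radial cutoff, equal to $1$ on $B_6'$, we obtain $g\in C^2_c(\R^{n-1})$ with
\[
g(0)=0,\qquad\nabla g(0)=0,\qquad\|g\|_{C^2}\le C\delta\le1 .
\]
We compare $E$ with the subgraph $F=F_p:=\{y_n<g(y')\}$. We have
\begin{equation}\label{tube}
E=F\quad\text{in }B_{2\e}\big((x',g(x'))\big),\qquad\text{whenever }|x'|\le5 .
\end{equation}
Indeed, let $y$ lie in such a ball and let $z$ be a nearest point of $\partial F$. Then $|z'|<6$, so $z\in\Gamma$ and $y=z+t\nu(z)$ with $|t|<2\e\le d(z)$. The segment from $z$ to $y$ meets $\partial E\cup\partial F$ only at $z$. Hence both $y\in E$ and $y\in F$ are equivalent to $t<0$.

\subsection{The $C^{2,\alpha}$ estimate for separated sheets}

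\begin{proposition}\label{prop:reg}
Let $E$ be normalized in $\Omega$ and $p\in\Gamma\cap\Omega_{10}$. Then $\|g\|_{C^{2,\alpha}(B_2')}\le C$, and
\begin{equation}\label{H}
|H(p)|\le\frac{2\sigma}{\omega}\int_{E\triangle F}K(y)\,dy+C\sigma\le C\e .
\end{equation}
\end{proposition}

The proof uses one linear estimate. In this subsection $x$ and $z$ denote points of $\R^{n-1}$.

\begin{lemma}\label{lem:lin}
There are $\delta_0,C>0$ with the following property. Let $\sigma\le\delta_0$, $|a(x,z)-1|\le\delta_0$, and
\[
Lu(x):=\sigma\int_{B_1'}\frac{u(x+z)+u(x-z)-2u(x)}{|z|^{n+s}}\,a(x,z)\,dz .
\]
If $u\in C^2_c(\R^{n-1})$ and $|\nabla u|+|Lu|\le1$ everywhere, then $[\nabla u]_{C^\alpha(\R^{n-1})}\le C$.
\end{lemma}

\begin{proof}
Otherwise there are $\sigma_k\to0$, coefficients $a_k\to1$ uniformly, and functions $u_k$ as in the statement with $\Lambda_k:=[\nabla u_k]_{C^\alpha}\to\infty$. Pick $x_k,y_k$ at distance $r_k>0$ with $|\nabla u_k(x_k)-\nabla u_k(y_k)|\ge\frac12\Lambda_kr_k^\alpha$. Since $|\nabla u_k|\le1$, we have $r_k\to0$. The functions
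\[
v_k(x):=\frac{u_k(x_k+r_kx)-u_k(x_k)-r_k\nabla u_k(x_k)\cdot x}{\Lambda_kr_k^{1+\alpha}}
\]
satisfy $[\nabla v_k]_{C^\alpha}=1$. So a subsequence converges in $C^1_{\rm loc}$ to some $v$ with $|\nabla v(x)|\le|x|^\alpha$, and with $|\nabla v|\ge\frac12$ somewhere on the unit sphere.

Fix $\rho>0$ and rescale the inequality $|L_ku_k|\le1$. The second differences of $v_k$ are at most $2|z|^{1+\alpha}$ in absolute value, so
\[
\left|\sigma_k\int_{B'_\rho}\frac{v_k(x+z)+v_k(x-z)-2v_k(x)}{|z|^{n+s_k}}\,\tilde a_k\,dz\right|\le\frac{r_k^{s_k-\alpha}}{\Lambda_k}+C\sigma_k\int_\rho^\infty t^{\alpha-s_k-1}\,dt\longrightarrow0
\]
uniformly in $x$, where $\tilde a_k\to1$ are the rescaled coefficients. Let $P$ be a quadratic polynomial such that $v-P$ has a strict local maximum. Take $\rho$ small and evaluate at nearby maximum points of $v_k-P$. There the numerator is at most $z\cdot D^2P\,z$, and \eqref{moment} gives $\Delta P\ge0$. The same argument applies to $-v$. Thus $v$ is harmonic in the viscosity sense, hence harmonic. By Liouville's theorem $\nabla v\equiv0$, a contradiction.
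\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
{\bf Step 1: The equation.}
In the $s$-minimal surface equation \eqref{EL}, write $\chi_E-\chi_{E^c}=\chi_F-\chi_{F^c}+2(\chi_E-\chi_F)$, and integrate $\chi_F-\chi_{F^c}$ in the vertical variable. With $\Phi(t):=\int_0^t(1+\tau^2)^{-\frac{n+s}2}d\tau$, we get, for $|x|\le5$,
\begin{equation}\label{graph}
\sigma\pv\int_{\R^{n-1}}\Phi\Big(\frac{g(x+z)-g(x)}{|z|}\Big)\frac{dz}{|z|^{n-1+s}}=W(x),
\end{equation}
where
\[
W(x):=\sigma\int_{\R^n}(\chi_F-\chi_E)(y)\,K\big((x,g(x))-y\big)\,dy .
\]
By \eqref{tube} and \eqref{tails}, $|\nabla W|\le C$ in $B_5'$.

\smallskip\noindent{\bf Step 2: Difference quotients.}
For $0<|\xi|<1$ put $u:=(g(\cdot+\xi)-g)/|\xi|$ and $g_t:=(1-t)g+tg(\cdot+\xi)$. Then $u\in C^2$ and $|u|+|\nabla u|\le C$. Subtracting \eqref{graph} at $x$ from \eqref{graph} at $x+\xi$ gives, for $|x|\le4$,
\[
\left|\sigma\pv\int_{\R^{n-1}}\frac{u(x+z)-u(x)}{|z|^{n+s}}\,b(x,z)\,dz\right|\le C,\qquad b:=\int_0^1\Phi'\Big(\frac{g_t(x+z)-g_t(x)}{|z|}\Big)dt .
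\]
The region $|z|>1$ contributes $O(\sigma)$. In $B_1'$ we replace $b$ by
\[
a(x,z):=\int_0^1\Phi'\Big(\nabla g_t(x)\cdot\frac z{|z|}\Big)dt .
\]
Since $|a-b|\le C|z|$ and $u$ is Lipschitz, the error is bounded, by \eqref{moment}. The coefficient $a$ is even in $z$, so we obtain $|Lu|\le C$ in $B_4'$. Also $|a-1|\le C\delta\le\delta_0$ if $\delta$ is small.

Take a cutoff $\zeta\in C_c^\infty(B_3')$ equal to $1$ on $B_2'$. The second difference of $\zeta u$ at $x$ is $\zeta(x)$ times that of $u$, plus $O(|z|^2)$. Hence $|L(\zeta u)|\le C$ everywhere, and Lemma~\ref{lem:lin} gives $[\nabla u]_{C^\alpha(B_2')}\le C$. Letting $\xi\to0$ along each axis, we find $\|g\|_{C^{2,\alpha}(B_2')}\le C$.

\smallskip\noindent{\bf Step 3: Mean curvature.}
Now $|z|\,\Phi(g(z)/|z|)=\frac12z\cdot D^2g(0)z+O(|z|^{2+\alpha})$ in $B_1'$. By \eqref{moment}, equation \eqref{graph} at $x=0$ becomes $\frac\omega2\Delta g(0)=W(0)+O(\sigma)$. This is the first inequality in \eqref{H}. The second follows from \eqref{tube} and \eqref{tails}.
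\end{proof}

\subsection{The other sheets as a potential}
For $p\in\Gamma\cap\Omega_{10}$ define
\begin{equation}\label{V}
V(p):=\frac{2\sigma}{\omega}\int_{E\triangle F_p}\big|\nu(p)\cdot\nabla K(y-p)\big|\,dy\ \ge0 .
\end{equation}
The next inequality is the heart of the proof.

\begin{proposition}\label{prop:stab}
Let $E$ be normalized in $\Omega$ and $0\le\eta\in C_c^2(\Gamma\cap\Omega_{11})$. Let $\mathcal N_\eta$ be the intrinsic $1$-neighborhood of $\spt\eta$. Then
\begin{equation}\label{stab}
\int_\Gamma\big(|A|^2+V\big)\eta^2\le\int_\Gamma|\nabla\eta|^2+C\e\,\|\eta\|_{C^2(\Gamma)}^2\,\HH(\mathcal N_\eta).
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: Splitting the second variation.}
Let $G$ be a bounded $C^2$ open set that agrees with $E$ in $\Omega_1$, and let
\[
Q(x,y):=\big(\eta(x)-\eta(y)\big)^2-|\nu(x)-\nu(y)|^2\eta(x)^2 .
\]
By Lemma~\ref{lem:var}, $\iint_{\partial G\times\partial G}Q(x,y)K(x-y)\ge-C\int\eta^2$. Since $\eta\ge0$,
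\[
Q(x,y)+Q(y,x)\le2\,\nu(x)\cdot\nu(y)\,\big(\eta(x)^2+\eta(y)^2\big),
\]
the difference being $4\eta(x)\eta(y)$. We use this on the symmetric set of pairs at intrinsic distance at least $1$ in $\partial G$, including pairs in different components. For the other pairs, $Q(x,y)=0$ unless $x\in\mathcal N_\eta$. Therefore
\begin{equation}\label{split}
-C\sigma\int_\Gamma\eta^2\le\int_{\mathcal N_\eta}\big(I_1+2\eta^2I_2\big),
\end{equation}
where
\begin{align*}
I_1(p)&:=\sigma\int_{D(p)}Q(p,y)K(y-p)\,d\HH_y,\\
I_2(p)&:=\sigma\int_{\partial G\setminus D(p)}\nu(p)\cdot\nu(y)\,K(y-p)\,d\HH_y .
\end{align*}
Fix $p\in\mathcal N_\eta$ and use the coordinates at $p$. The disc $D(p)$ contains the graph of $g$ over $B'_{1/2}$ and is contained in the graph over $B_1'$.

\smallskip\noindent{\bf Step 2: Estimate of $I_1$.}
For $y=(z,g(z))\in D(p)$, Proposition~\ref{prop:reg} gives
\begin{align*}
|\nu(y)-\nu(p)|^2&=|D^2g(0)z|^2+O(|z|^{2+\alpha}),\\
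(\eta(y)-\eta(p))^2&=(\nabla\eta(p)\cdot z)^2+O(\|\eta\|_{C^2}^2|z|^3).
\end{align*}
Moreover $K(y)\,d\HH_y=(1+O(|z|^2))|z|^{-n-s}dz$. By \eqref{moment},
\begin{equation}\label{I1}
I_1=\omega\big(|\nabla\eta|^2-|A|^2\eta^2\big)+O(\sigma\|\eta\|_{C^2}^2).
\end{equation}

\smallskip\noindent{\bf Step 3: Estimate of $I_2$.}
The sets $G$ and $F$ agree in $B_{2\e}$, and their oriented boundaries share $D(p)$. The divergence theorem, applied after smoothing $K$ inside $B_\e$, gives
\[
\int_{\partial G\setminus D(p)}\nu_nK-\int_{\partial F\setminus D(p)}\nu_nK=\int_{\R^n}(\chi_G-\chi_F)\,\partial_nK .
\]
The second integral is bounded, because $\partial F\setminus D(p)$ is a Lipschitz graph over a subset of $\{|y'|\ge\frac12\}$. Since $G=E$ in $B_1$, it follows that
\[
I_2(p)=\sigma\int_{\R^n}(\chi_E-\chi_F)\,\partial_nK+O(\sigma).
\]
Almost everywhere on $E\triangle F$, the function $\chi_E-\chi_F$ is the sign of $y_n-g(y')$. On the other hand, $\partial_nK=-(n+s)y_n|y|^{-2}K$ has the sign of $-y_n$. So on $E\triangle F$ the integrand equals $-|\partial_nK|$, except where $|y_n|\le|g(y')|\le|y|^2$. At such points $|\partial_nK|\le CK$. As $E\triangle F$ does not meet $B_\e$, they contribute $O(\e)$ by \eqref{tails}. Hence
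\begin{equation}\label{I2}
2I_2=-\omega V+O(\e).
\end{equation}
Inserting \eqref{I1} and \eqref{I2} into \eqref{split} proves \eqref{stab}.
\end{proof}

We next check that $V$ detects a nearby sheet.

\begin{lemma}\label{lem:pos}
For every $\Lambda\ge1$ there is $c>0$ with the following property. If $\sigma<c$, $E$ is normalized in $\Omega$, and $p\in\Gamma\cap\Omega_{20}$ satisfies $d(p)\le\Lambda\e$, then $V\ge c$ on $D(p)$.
\end{lemma}

\begin{proof}
Here constants may depend on $\Lambda$. We use the coordinates at $p$.

\smallskip\noindent{\bf Step 1: The second sheet stays close.}
One of the points $\pm d(p)e_n$ lies on $\Gamma$. Call it $q$, and let $\Gamma'$ be the intrinsic ball of radius $4$ around $q$. By \eqref{tube}, the function $|y_n-g(y')|$ takes no value in $(0,2\e)$ on $\Gamma'$, so by connectedness it is positive there. It has bounded second derivatives along $\Gamma'$, and is at most $\Lambda\e$ at $q$. By Taylor's formula, its tangential gradient at $q$ is $O(\sqrt\e)$. Thus $T_q\Gamma$ is almost horizontal, and $\Gamma'$ contains the graph through $q$ of a function $\tilde g:B_3'\to\R$ with $|\nabla\tilde g|\le1$.

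The difference of the mean curvature operators of the two graphs is
\begin{equation}\label{diff}
\dv\frac{\nabla\tilde g}{\sqrt{1+|\nabla\tilde g|^2}}-\dv\frac{\nabla g}{\sqrt{1+|\nabla g|^2}}=\dv\big(\mathsf a\nabla(\tilde g-g)\big),
\end{equation}
where $\mathsf a$ is the mean of the Hessian of $\sqrt{1+|\cdot|^2}$ over the segment $[\nabla g,\nabla\tilde g]$. By \eqref{H}, the left side is $O(\e)$. Since $\tilde g-g$ has a constant sign, (H) gives $0<|\tilde g-g|\le C\e$ in $B_1'$.

\smallskip\noindent{\bf Step 2: Its contribution to $V$.}
Let $x\in D(p)$, $\tilde x:=(x',\tilde g(x'))$ and $B:=B_\e(\tilde x)\subset B_{C\e}(x)$. By \eqref{tube}, $B$ does not meet $\partial F_p$. The sets $F_p$ and $F_x$ agree in $B_1(x)$, where they are bounded by the same sheet. So $B$ lies either in $F_x$ or in its complement. By \eqref{tube} at $\tilde x$, each of $E$ and $E^c$ fills at least a third of $B$. Hence so does $E\triangle F_x$.

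Remove from this third a thin slab $\{|\nu(x)\cdot(y-x)|<c\e\}$. What remains has measure at least $c\e^n$, and on it $|\nu(x)\cdot\nabla K(y-x)|\ge c\e^{-n-s-1}$. Therefore $V(x)\ge c\sigma\e^{-1-s}\ge c/2$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm1}}

\begin{proposition}\label{prop:M}
Let $n\in\{2,3\}$. There are $s_*\in(0,1)$ and $C$ such that, if $s\in[s_*,1)$ and $E$ is stable $s$-minimal with $C^2$ boundary in $B_2$, then $M\le C$ on $\partial E\cap B_{3/2}$.
\end{proposition}

\begin{proof}
{\bf Step 1: Rescaling.}
If the statement fails, there are $s_k\to1$ and sets $E_k$ for which the finite numbers
\[
\mu_k:=\sup_{x\in\partial E_k\cap B_{7/4}}\big(\tfrac74-|x|\big)M_k(x)
\]
tend to infinity. Pick $x_k$ with $r_kM_k(x_k)\ge\mu_k/2$, where $r_k:=\frac74-|x_k|$. Then $M_k\le4M_k(x_k)$ in $B_{r_k/2}(x_k)$. Translate $x_k$ to the origin and dilate by $4M_k(x_k)/\delta$, keeping the same notation. The new sets are normalized in balls $B_{R_k}$ with $R_k\ge\mu_k/\delta\to\infty$, and
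\begin{equation}\label{center}
|A_k(0)|+\frac{\e_k}{d_k(0)}=\frac\delta4 .
\end{equation}

By Proposition~\ref{prop:reg} and (C), a subsequence of the boundaries $\Gamma_k$ converges to a complete minimal immersion $\Sigma$. Given $0\le\eta\in C_c^\infty(\Sigma)$, apply \eqref{stab} to $\eta_k:=\eta\circ\iota_k^{-1}$, extended by zero to the rest of $\Gamma_k$. Both $\|\eta_k\|_{C^2}$ and $\HH(\mathcal N_{\eta_k})$ stay bounded, so
\begin{equation}\label{limit}
\int_\Sigma|A|^2\eta^2+\limsup_{k\to\infty}\int_{\Gamma_k}V_k\eta_k^2\le\int_\Sigma|\nabla\eta|^2 .
\end{equation}

\smallskip\noindent{\bf Step 2: The curvature.}
Since $V_k\ge0$, and nonnegative test functions suffice, $\Sigma$ is stable. By (B) it is a plane if $n=3$, and it is trivially a line if $n=2$. The convergence is in $C^2$, so $A_k(0)\to0$.

\smallskip\noindent{\bf Step 3: The gap.}
Now \eqref{center} gives $d_k(0)\le8\e_k/\delta$ for large $k$. By Lemma~\ref{lem:pos}, $V_k\ge c$ on $D(0)$. Identifying $\Sigma$ with $\R^{n-1}$, we deduce from \eqref{limit} that
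\begin{equation}\label{false}
c\int_{B'_{1/2}}\eta^2\le\int_{\R^{n-1}}|\nabla\eta|^2\qquad\text{for all }0\le\eta\in C_c^\infty(\R^{n-1}).
\end{equation}
By approximation we may take $\eta=\min\{1,(1-\log|x|/\log R)_+\}$. Since $n-1\le2$, the right side tends to $0$ as $R\to\infty$, while the left side is a positive constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{prop:M}, there is a constant $\lambda\ge40$ such that $\lambda E$ is normalized in $\Omega:=B_{3\lambda/2}$. The point $p:=\lambda x$ lies in $\Omega_{10}$. In the coordinates at $p$, \eqref{tube} shows that
\[
\partial(\lambda E)\cap\{|y'|\le1,\ |y_n-g(y')|\le\e\}
\]
is exactly the graph of $g$ over $\overline{B_1'}$. In particular, this graph is a connected component of $\partial(\lambda E)\cap\{|y'|\le1\}$. Proposition~\ref{prop:reg} bounds its $C^{2,\alpha}$ norm. Scaling back gives \eqref{main1} and \eqref{main2} with $r_\circ:=1/\lambda$.
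\end{proof}

\section{Flatness of stable $s$-minimal cones in $\R^4$}\label{sec:cones}

In this section $n=4$, the cone $E$ is as in Theorem~\ref{thm2}, and $\alpha=\frac12$.

\subsection{Preliminaries}

\begin{lemma}\label{lem:cone}
For $s$ close to $1$, we have $M(x)\le C/|x|$ on $\partial E\setminus\{0\}$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to prove Proposition~\ref{prop:M} for $n=4$ and cones with vertex outside $B_2$. Step 1 of its proof is unchanged. After rescaling, the vertices go to infinity, say in the direction $e$. The radial fields are tangent to $\Gamma_k$, so the constant field $e$ is tangent to $\Sigma$. By completeness $\Sigma=\Sigma'\times\R e$, with $\Sigma'$ a complete minimal surface in $\R^3$.

In \eqref{limit} take $\eta=\phi(y)\zeta(t/R)$, with $(y,t)\in\Sigma'\times\R$ and $\zeta$ a fixed cutoff. Dividing by $R$ and letting $R\to\infty$ shows that $\Sigma'$ is stable. So $\Sigma'$ is a plane, and again $d_k(0)\le8\e_k/\delta$.

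The function $d_k$ is $1$-homogeneous about the vertex. Hence, for large $k$, we have $d_k\le16\e_k/\delta$ on the radial segment of any fixed length centered at $0$. Applying Lemma~\ref{lem:pos} along these segments, we get
\[
c\int_{\{|y|<1/2\}\times\R}\eta^2\le\int_{\R^2\times\R}|\nabla\eta|^2 .
\]
The same product test functions reduce this to \eqref{false} in $\R^2$, which is false.
\end{proof}

Thus, for a fixed $R_0$, the cone $E$ is normalized in every annulus $\{R_0<|x|<R\}$. The best constant in Hardy's inequality $\int_0^\infty r^2\psi'^2\ge\frac14\int_0^\infty\psi^2$ is $\frac14$, and the ratio of the two integrals is dilation invariant. So we can fix $0\le\psi\in C_c^\infty((R_0+20,\infty))$ with
\[
\int\psi^2\,dr=1,\qquad\int r^2\psi'^2\,dr<\frac13 .
\]
Let $S$ be a connected component of $\partial E\cap\bS^3$. Apply \eqref{stab} with $\eta=\psi(|x|)$ on the cone over $S$, and $\eta=0$ on the other components. The error term is at most $C\e\,\mathcal H^2(S)$. Hence, for $s$ close to $1$,
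\begin{equation}\label{hardy}
\int\psi(r)^2\fint_Sr^2\big(|A|^2+V\big)(r\vartheta)\,d\mathcal H^2_\vartheta\,dr\le\frac13 .
\end{equation}

\subsection{Reduction to graphs}
From now on we consider a sequence of cones with $s\to1$. We omit the index, and pass to subsequences freely.

\begin{proposition}\label{prop:graphs}
After a rotation, $\partial E$ is the union of the graphs of finitely many $1$-homogeneous functions $g_1,\dots,g_N$ on $\R^3$. Away from the origin they are smooth and satisfy $g_1<\dots<g_N$. Moreover $\max_i\|\nabla g_i\|_{L^\infty}\to0$.
\end{proposition}

\begin{proof}
Choose any component $S$ of each trace. By \eqref{hardy}, $\fint_S|A|^2\le\frac13$. The Gauss curvature of $S$ is at least $1-\frac12|A|^2$, so Gauss--Bonnet gives $2\pi\chi(S)\ge\frac56\mathcal H^2(S)$. Being orientable, $S$ is therefore a sphere of bounded area.

By Proposition~\ref{prop:reg} and (C), a subsequence converges in $C^2$ to a minimal immersion of $\bS^2$ into $\bS^3$. Every such immersion is totally geodesic \cite{Alm}. It is then a covering of an equator, hence a diffeomorphism onto it. Distinct equators cross transversally, while distinct components are disjoint. So every other choice of components converges to the same equator, which we rotate to $\{x_4=0\}$. As the choice is arbitrary, the convergence is uniform over the components.
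\end{proof}

\subsection{The two outer sheets}

\begin{proposition}\label{prop:one}
For $s$ close to $1$ along the sequence, $N=1$.
\end{proposition}

\begin{proof}
Suppose that $N\ge2$ along a subsequence, and let $h:=g_N-g_1$.

\smallskip\noindent{\bf Step 1: The potential controls the mean curvature.}
We claim that
\begin{equation}\label{VH}
V(p)\ge\frac{|H(p)|}{h(p')}-o(1),
\end{equation}
uniformly for $p$ on the bottom or top sheet with $|p|\in\spt\psi$. By symmetry it suffices to check this along a subsequence of any sequence of points $p$ on the bottom sheet.

Translate $p$ to the origin and dilate by $1/\e$. In each fixed ball the sheets have slopes tending to zero and, by \eqref{tube}, mutual distances at least $1$. Hence the sets $((E\triangle F_p)-p)/\e$, which avoid $B_1$, subconverge in $L^1_{\rm loc}$ to $\R^3\times T$ for some $T\subset[1,\infty)$. We may also assume that $h(p')/\e\to\ell\in[1,\infty]$. There is no sheet above the top one, so, up to null sets, $T$ either contains $(\ell,\infty)$ or misses it.

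We have $\int_{\R^3}(|z|^2+t^2)^{-5/2}dz=\omega t^{-2}$. Dominated convergence in \eqref{H} and \eqref{V} therefore gives
\[
\limsup\frac{|H(p)|}{\e}\le\int_T\frac{2\,dt}{t^2},\qquad\lim V(p)=\int_T\frac{4\,dt}{t^3}.
\]
If $\ell=\infty$, then $|H(p)|/h(p')\to0$ and \eqref{VH} is clear. Otherwise \eqref{VH} follows from
\[
\frac4{t^3}\ge\frac1\ell\cdot\frac2{t^2}\quad\text{for }t\le\ell,\qquad\text{and}\qquad\int_\ell^\infty\frac{4\,dt}{t^3}=\frac1\ell\int_\ell^\infty\frac{2\,dt}{t^2}.
\]

\smallskip\noindent{\bf Step 2: An upper bound from stability.}
The function $|H|/h$ is homogeneous of degree $-2$. By \eqref{hardy} and \eqref{VH}, its mean over the trace of either outer sheet is at most $\frac13+o(1)$. As in \eqref{diff}, we have $\dv(\mathsf a\nabla h)=f$ in $\R^3\setminus\{0\}$, where $\mathsf a$ is $0$-homogeneous, $\tau:=\sup|\mathsf a-I|\to0$, and
\[
|f(x')|\le|H(x',g_1(x'))|+|H(x',g_N(x'))| .
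\]
Both traces converge to $\bS^2$ in $C^1$, so
\begin{equation}\label{upper}
\fint_{\bS^2}\frac fh\le\frac23+o(1).
\end{equation}

\smallskip\noindent{\bf Step 3: A lower bound from homogeneity.}
Let $Z:=\nabla h/h$, so that $f/h=\dv(\mathsf aZ)+\mathsf aZ\cdot Z$. Euler's identity gives $Z\cdot x'=1$, and hence $|Z|\ge1$ on $\bS^2$. A function on $\R^3$ that is homogeneous of degree $-2$ has the same integral over $B_1'$ as over $\bS^2$. By the divergence theorem,
\[
\fint_{\bS^2}\frac fh=\fint_{\bS^2}\big(\mathsf aZ\cdot x'+\mathsf aZ\cdot Z\big)\ge\fint_{\bS^2}\big(1+(1-2\tau)|Z|^2\big)\ge2-2\tau .
\]
This contradicts \eqref{upper}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose there are nonflat cones with $s\to1$. By Propositions~\ref{prop:graphs} and~\ref{prop:one}, one of them is bounded by the graph of a single $1$-homogeneous Lipschitz function $g$, smooth away from the origin. Then \eqref{graph} holds with $W=0$ at every $x\in\R^3\setminus\{0\}$.

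Each derivative $\partial_jg$ is $0$-homogeneous, so it attains its maximum at some $x\ne0$. We may differentiate \eqref{graph} at $x$ after pairing $z$ with $-z$, because $g$ is globally Lipschitz and smooth near $x$. This gives
\[
\pv\int_{\R^3}\Phi'\Big(\frac{g(x+z)-g(x)}{|z|}\Big)\frac{\partial_jg(x+z)-\partial_jg(x)}{|z|^{4+s}}\,dz=0 .
\]
The integrand is nonpositive and $\Phi'>0$, so $\partial_jg$ is constant. Hence $g$ is linear, a contradiction.
\end{proof}

\appendix
\section{Localizing the variation formulas}

Let $G$ be a bounded open set with $C^2$ boundary, and let $G_t$ be its image under the flow of $X\in C_c^\infty(\Omega;\R^n)$. Write $X=X_\tau+\eta\nu$ on $\partial G$, with $X_\tau$ tangential, and set
\[
H_G(x):=\pv\int(\chi_{G^c}-\chi_G)(y)K(x-y)\,dy,\qquad\beta:=\eta\dv X-\dv_{\partial G}(\eta X_\tau).
\]
By \cite[Theorem 6.1]{FFMMM}, the first and second derivatives of $P_s(G_t,\Omega)$ at $t=0$ are
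\begin{equation}\label{var}
\int_{\partial G}H_G\,\eta\qquad\text{and}\qquad\mathcal Q_G(\eta)+\int_{\partial G}H_G\,\beta,
\end{equation}
where
\[
\mathcal Q_G(\eta):=\iint_{\partial G\times\partial G}\Big[\big(\eta(x)-\eta(y)\big)^2-|\nu(x)-\nu(y)|^2\eta(x)^2\Big]K(x-y)\,d\HH_x\,d\HH_y .
\]
Our sets $E$ may be rough outside $\Omega$. We therefore compare $E$ with a bounded $C^2$ open set $G$ that agrees with it in $\Omega_1$. Such a set is obtained by cutting $E$ off in $\Omega\setminus\overline{\Omega_1}$ and rounding the corners. No constant depends on this choice. A different localization is given in \cite[Appendix A]{CDSV}.

\begin{lemma}\label{lem:var}
Let $s\ge\frac12$, and let $E$ be stable $s$-minimal with $C^2$ boundary $\Gamma$ in $\Omega$. Then
\begin{equation}\label{EL}
\pv\int_{\R^n}(\chi_E-\chi_{E^c})(y)K(x-y)\,dy=0\qquad\text{for }x\in\Gamma\cap\Omega_2,
\end{equation}
and $\mathcal Q_G(\eta)\ge-C(n)\int_\Gamma\eta^2$ for every $\eta\in C_c^1(\Gamma\cap\Omega_2)$.
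\end{lemma}

\begin{proof}
Let $w:=2(\chi_G-\chi_E)*K$. In $\Omega_2$ this function is smooth and $|\nabla w|\le C(n)$. Let $X$ be supported in $\Omega_2$. Expanding the square in the definition of $P_s$ gives
\[
P_s(E_t,\Omega)=P_s(G_t,\Omega)+\int_{G_t\cap\Omega_2}w+\text{const}.
\]
The derivative of the last integral is $\int_{G_t}\dv(wX)$. So its first and second derivatives at $t=0$ are
\[
\int_\Gamma w\eta\qquad\text{and}\qquad\int_\Gamma\eta\dv(wX)=\int_\Gamma\big(w\beta+\eta^2\partial_\nu w\big),
\]
where we integrated $\eta X_\tau\cdot\nabla w$ by parts. Add these to \eqref{var}. Criticality gives $H_G+w=0$ on $\Gamma\cap\Omega_2$, which is \eqref{EL}. The terms with $\beta$ then cancel, and stability gives
\[
\mathcal Q_G(\eta)+\int_\Gamma\eta^2\partial_\nu w\ge0\qquad\text{for }\eta=X\cdot\nu .
\]
For a general $\eta\in C^1_c(\Gamma\cap\Omega_2)$, extend $\eta\nu$ to a field in $C^1_c(\Omega_2;\R^n)$ and mollify it. The normal components converge to $\eta$ in $C^1$, and $\mathcal Q_G$ is continuous in this norm.
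\end{proof}

\end{document}
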